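\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Sing}{{\rm Sing}\,}
\newcommand{\Tr}{{\rm Tr}}

\title{The Cassels--Swinnerton-Dyer conjecture\\ for singular cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study points on singular cubic hypersurfaces over an arbitrary field $K$ of characteristic $0$. We prove that a singular cubic threefold which has a point over an extension of degree coprime to $3$ has a $K$-point, as predicted by the Cassels--Swinnerton-Dyer conjecture. More generally, we prove the conjecture in every dimension for cubics whose singular locus has codimension at most $3$. This extends the case of surfaces, due to Coray, Voisin and Alexeev--Schreieder. The case of smooth threefolds is not settled here.
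\end{abstract}

\section{Introduction}

Let $X\subset\PP^{n+1}$ be the hypersurface defined by a nonzero cubic form $f$ over a field $K$. The index of $X$ is the greatest common divisor of the degrees of its closed points. Intersecting $X$ with a line shows that it equals $1$ or $3$, so $X$ has index $1$ exactly when it acquires a point over an extension of degree coprime to $3$. The conjecture of Cassels and Swinnerton-Dyer, formulated in all dimensions in \cite{coray}, says that $X$ then has a $K$-point. It is the cubic analogue of Springer's theorem on quadratic forms \cite{springer}.

For smooth surfaces, Coray \cite{coray} reduced the conjecture to points of degree $4$ and $10$. Voisin \cite{voisin} eliminated the degree $10$ by means of rank $2$ vector bundles, and Alexeev and Schreieder recently treated the degree $4$. The outcome is the following

\begin{theo}\label{theoAS} (See \cite[Theorem 1.2]{AS}.) A cubic surface of index $1$ over a field $K$, smooth or not, has a $K$-point.
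\end{theo}

Much less is known when $n\geq3$. The conjecture holds over local fields \cite{coray}, and there are reductions between particular degrees \cite{ma}. One cannot simply cut down to a surface, since a hyperplane section of a cubic of index $1$ may have index $3$. Coray \cite{hermite} proved that a cubic threefold with isolated singularities has a $K$-point when the number of these is coprime to $3$. Threefolds with $3$, $6$ and $9$ singular points have been studied over number fields, in connection with the Hasse principle, in \cite{CTSal}, \cite{CLSS} and \cite{SB} respectively. Our first result settles the conjecture for all singular threefolds, with no restriction on the degree of the given point and no arithmetic assumption on the field.

\begin{theo}\label{theothreefold} Let $X\subset\PP^4_K$ be a singular cubic threefold over a field $K$ of characteristic $0$. If $X$ has index $1$, then $X$ has a $K$-point.
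\end{theo}

This is the case $n=3$ of the next statement.

\begin{theo}\label{theomain} Let $X\subset\PP^{n+1}_K$, $n\geq3$, be a cubic hypersurface over a field $K$ of characteristic $0$, such that $\dim\Sing X\geq n-3$. If $X$ has index $1$, then $X$ has a $K$-point.
\end{theo}

\begin{rema}{\rm The singularities alone do not produce a point. If $E/K$ is a cubic field extension, the singular threefold $N_{E/K}(u)+tw_0^2w_0+t^2w_1^3=0$ has no point over $K((t))$. Other examples are the linear sections of the cubic defined by the reduced norm of a division algebra of degree $3$.}
\end{rema}

\begin{rema}{\rm With the convention $\dim\emptyset=-1$, every surface satisfies $\dim\Sing X\geq n-3$, so Theorem \ref{theomain} is the extension of Theorem \ref{theoAS} to higher dimension. We were not able to go beyond codimension $3$. In particular, the conjecture remains open for smooth cubic threefolds.}
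\end{rema}

Recall that a variety with an action of a finite group $G$ is $G$-unirational if it is equivariantly dominated by a linear representation of $G$. This property is studied for singular cubic threefolds in \cite{CTZ}.

\begin{coro} Let $X$ be a geometrically integral cubic of dimension $n\geq3$ over a field $K$ of characteristic $0$, which is not a cone and satisfies $\dim\Sing X\geq n-3$.

(a) $X$ is unirational over $K$ if and only if it has a $0$-cycle of degree $1$.

(b) Assume $K=\mathbb{C}$. Let $G\subset{\rm GL}_{n+2}(\mathbb{C})$ be a finite group preserving $X$, with Sylow $3$-subgroup $G_3$. Then $X$ is $G$-unirational if and only if it is $G_3$-unirational.
\end{coro}

\begin{proof} By \cite{kollar}, such a cubic is unirational once it has a $K$-point, whence (a). By \cite[Theorem 1.1]{DR}, $X$ is $G$-unirational if and only if its twists by all $G$-torsors, over all fields containing $\mathbb{C}$, are unirational. These twists are cubic hypersurfaces, and every $G$-torsor comes from a $G_3$-torsor after an extension of degree coprime to $3$. Thus (b) follows from (a).
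\end{proof}

The proof of Theorem \ref{theomain} relies on Theorem \ref{theoAS} and on three further tools. The first is a Springer theorem for cubic forms which are homogeneous with respect to a cubic extension (Proposition \ref{propherm}). The second is the Riemann--Roch theorem for modules over an Azumaya algebra on a curve of genus $2$, which handles three conjugate singular points in Section \ref{secthree}. The third, used for nine nodes in Section \ref{secnine}, is a descent argument showing that the property of having index $1$ lifts to a suitable torsor over $X$. In Section \ref{secproof} we describe the cubics without $K$-point which are singular in codimension at most $3$, and conclude.

\section{Two variants of Springer's argument}

All fields are of characteristic $0$. We call a cubic {\it anisotropic} if it has no $K$-point. Having index $1$ is preserved by field extensions. The following facts are classical.

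\begin{lemm}\label{lembasic} Let $X$ be an anisotropic cubic of dimension $n\geq2$.

(a) $X$ stays anisotropic over $K(t)$, over $K((t))$, and over any tower of quadratic extensions.

(b) $X$ is geometrically integral and is not a cone.

(c) If $X$ has a point over an extension $L$, it has a smooth $L$-point.
\end{lemm}

\begin{proof} (a) The first two cases follow by specialization. The line spanned by a point of degree $2$ either lies in $X$ or meets it in a residual $K$-point.

(b) No nonempty Galois-stable linear space lies in $X_{\Kb}$. This excludes the vertex of a cone, and the intersection of the (at most three) hyperplanes contained in a cubic which is not integral.

(c) By (b), a singular $L$-point is a double point, and a general $L$-line through it meets $X$ transversally at one further point.
\end{proof}

A closed point of degree $\leq4$ lies in a $\PP^3$ defined over $K$. Hence, by Theorem \ref{theoAS},
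\begin{equation}\label{eqsmall}
\text{an anisotropic cubic has no closed point of degree $1$, $2$ or $4$.}
\end{equation}

The next lemma is a version of the result of \cite{hermite} quoted above.

\begin{lemm}\label{lemsing} If a cubic threefold has a singular closed point of degree $m\leq11$ coprime to $3$, it has a $K$-point.
\end{lemm}

\begin{proof} Assume that $f$ is anisotropic. Let $L=K(\xi)=K[s]/(P)$ be the residue field, and let $p\in L^5$ represent the singular point. Put $e=\lfloor4m/5\rfloor$. On vectors $x\in K[s]^5$ of degree $\leq e$, the requirement $x(\xi)\in Lp$ imposes $4m<5(e+1)$ linear conditions over $K$. Take a nonzero solution of minimal degree $e'$. Its coordinates are coprime, because a common factor has degree $<m$, hence is prime to $P$ and can be divided out.

As $f$ is anisotropic, $f(x(s))$ has degree exactly $3e'$. As $f$ and $df$ vanish at $x(\xi)$, we have $f(x(s))=P^2R$, where $\deg R=3e'-2m$ is coprime to $3$. For $m=1,2,4,5,7,8,10,11$, the number $3e-2m$ equals $-2,-1,1,2,1,2,4,2$. So $R$ has an irreducible factor of degree $1$, $2$ or $4$, and reducing $x$ modulo this factor contradicts (\ref{eqsmall}).
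\end{proof}

Let $E/K$ be a cubic field extension and $W$ an $E$-vector space of dimension $r$. We say that a cubic form $\Phi$ on the $K$-vector space $W$ is {\it Hermitian of rank $r$} if
$$\Phi(cw)=N_{E/K}(c)\,\Phi(w)\quad\text{for } c\in E,\ w\in W.$$

\begin{prop}\label{propherm} A Hermitian cubic form of rank $r\leq3$ which has a nontrivial zero over an extension of degree coprime to $3$ has a nontrivial zero over $K$.
\end{prop}

\begin{proof} Assume that $\Phi$ is anisotropic. Choose a zero $0\neq w_0\in W\otimes L$, with $L=K(\xi)=K[s]/(P)$ of minimal degree $d$ coprime to $3$. Then $E\otimes L$ is a field, and $\Phi$ vanishes on the line $(E\otimes L)w_0$, whose codimension over $K$ is $3(r-1)d$. Put $e=\lfloor2d/3\rfloor$. Since $r\leq3$, we have
$$3r(e+1)>2rd\geq3(r-1)d.$$
There is thus a nonzero $w\in W\otimes K[s]$ of degree $e'\leq e$ with $w(\xi)\in(E\otimes L)w_0$, and as before we can take its coordinates in a $K$-basis to be coprime. We get $\Phi(w(s))=PR$, where $\deg R=3e'-d$ is coprime to $3$. Now $2d/3$ is not an integer, so $3e<2d$ and $\deg R<d$. An irreducible factor of $R$ of degree coprime to $3$ contradicts the minimality of $d$.
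\end{proof}

\begin{rema}{\rm The same statement for all ranks and all fields is equivalent to the full conjecture. Indeed, let $f$ be a cubic form in $r$ variables, with symmetric trilinear form $\tilde f$, and let $E=K((t^{1/3}))$. The form
$$\Phi(x+t^{1/3}y+t^{2/3}z)=f(x)+tf(y)+t^2f(z)-3t\tilde f(x,y,z)$$
over $K((t))$ is Hermitian of rank $r$, and has index $1$ if $f$ does. If $f$ is anisotropic, so is $\Phi$: the first three terms have distinct valuations modulo $3$, and the valuation of the last one is at least their mean.}
\end{rema}

\section{Azumaya algebras and threefolds with three singular points}\label{secthree}

We prove in this section the following

\begin{prop}\label{propthree} A cubic threefold of index $1$ with a singular closed point of degree $3$ has a $K$-point.
\end{prop}

We use the pencil of hyperplanes through the three points, as in \cite{CTSal}, together with the next lemma. It is an instance of Witt's Riemann--Roch theorem for algebras \cite{witt}. The use of orders to study $0$-cycles on Severi--Brauer fibrations goes back to Salberger.

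\begin{lemm}\label{lemazumaya} Let $C$ be a smooth projective geometrically connected curve of genus $g\geq1$ over a field $k$. Let $\mathcal{P}\to C$ be the Severi--Brauer scheme of an Azumaya algebra $\mathcal{A}$ of degree $3$. If $\mathcal{P}$ has a $0$-cycle of degree $d\geq3g-2$ coprime to $3$, then it has a closed point of degree $\leq d$ coprime to $3$.
\end{lemm}

\begin{proof} If the generic fiber $\mathcal{A}_\eta$ is split, all fibers of $\mathcal{P}$ are projective planes, and we apply Riemann--Roch on $C$. So assume that $\mathcal{A}_\eta$ is a division algebra.

For a closed point $c\in C$, let $i_c\in\{1,3\}$ be the index of $\mathcal{A}\otimes k(c)$. The simple module $\mathcal{S}_c$ of this algebra has dimension $3i_c\deg c$ over $k$. Every closed point of $\mathcal{P}$ above $c$ has degree divisible by $i_c\deg c$, so $d$ is an integral combination of these numbers. Any coherent left $\mathcal{A}$-submodule of $\mathcal{A}_\eta$ of rank $9$ can be made smaller, or larger, by one composition factor $\mathcal{S}_c$. Moreover $\deg\mathcal{A}=0$, since $\mathcal{A}$ is self-dual. Starting from $\mathcal{A}$, we thus obtain such a module $\mathcal{M}$ of degree $3d$.

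We have $\chi(\mathcal{M})=3d+9(1-g)>0$. A nonzero section defines a morphism $\mathcal{A}\to\mathcal{M}$, which is injective because $\mathcal{A}_\eta$ is a division algebra. Its cokernel has dimension $3d$. Summing over the composition factors of the cokernel gives $d=\sum i_c\deg c$. One term is coprime to $3$. For it, $i_c=1$, so that $\mathcal{P}$ has a $k(c)$-point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propthree}] Assume that $X$ is anisotropic. After a quadratic extension, the residue field $E$ of the singular point is cyclic over $K$. The three conjugate points are not collinear, as their line would lie in $X$, and their plane is not contained in $X$. We can thus write $K^5=E\oplus K^2$, with coordinates $(u,w)$, in such a way that they are the primitive idempotents of $E\otimes\Kb$. Then $f$ has degree $\leq1$ in each of the conjugates $u_1,u_2,u_3$ of $u$, and the coefficient of $u_1u_2u_3$ is nonzero. Scaling $f$ and translating $u$ by a linear function of $w$, we get
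\begin{equation}\label{eqnormal}
f=N(u)+\Tr(q(w)u)+b(w).
\end{equation}
Here $N$ and $\Tr$ are the norm and trace of $E$, $q$ is a binary quadratic form over $E$, and $b$ is a binary cubic form over $K$.

For general $(q,b)$, the sextics $N(q)$ and $b^2+4N(q)$ are separable and coprime. Moving $(q,b)$ along a general line, we obtain a deformation of (\ref{eqnormal}) over $K[[t]]$ whose generic fiber $X_t$, over $k=K((t))$, has this property. We keep the notation $q,b$ for the deformed forms. It is enough to find a $k$-point of $X_t$, since it specializes to a $K$-point of $X$.

By Lemma \ref{lembasic}(c), $X$ has a smooth point over an extension $L$ of degree $d$ coprime to $3$. By Hensel's lemma, $X_t$ has a smooth $L((t))$-point. As $X_t$ is geometrically integral, its $L((t))$-points are Zariski-dense by the implicit function theorem.

Let $C\to\PP^1$ be the curve of genus $2$ with equation $y^2=b(w)^2+4N(q(w))$. Dehomogenizing $w$, we put
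$$A=\frac{y+b}{2y},\qquad B=\frac{y-b}{2y},\qquad \tau=\frac{y}{q}\in E\otimes k(C).$$
Then $A+B=1$ and $AB=N(q)/y^2$. It follows that $AB\,\tau_i\tau_j=q_l$ for $\{i,j,l\}=\{1,2,3\}$, and that $AB\,N(\tau)=y$. Expanding, we find
$$A\,N(u-B\tau)+B\,N(u+A\tau)=N(u)+\Tr(qu)+(A-B)y=f.$$
The substitution $z=(u-B\tau)/(u+A\tau)$ thus identifies birationally the generic fiber of $X_t\times_{\PP^1}C$ over $C$ with the variety
$$N(z)=\frac{b-y}{b+y}.$$
The latter is birational to the Severi--Brauer surface of the cyclic algebra attached to $E$ and $(b-y)/(b+y)$.

The zeros and poles of this function lie above the roots of $N(q)$. At such a root exactly one of the conjugates $q_i$ vanishes, so the residue field contains $E$. The cyclic algebra is therefore unramified on $C$, and a maximal order in it is an Azumaya algebra. Its Severi--Brauer scheme $\mathcal{P}$ is birational to a double cover of $X_t$.

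A general $L((t))$-point of $X_t$ gives a $0$-cycle of degree $2d$ on $\mathcal{P}$. There is also one of degree $6$, as $C$ has a divisor of degree $2$ and $E$ splits the algebra. Hence $\mathcal{P}$ has a $0$-cycle of degree $4$. By Lemma \ref{lemazumaya} it has a closed point of degree $1$, $2$ or $4$. Since $\mathcal{P}$ is smooth, the Lang--Nishimura lemma gives a point of $X_t$ over the same field, and $X_t(k)\neq\emptyset$ by (\ref{eqsmall}).
\end{proof}

\section{Torsors and threefolds with nine nodes}\label{secnine}

Let $E_1,E_2$ be distinct cyclic cubic extensions of $K$, with norms $N_1,N_2$, and let $a\in K^*$. We consider the cubic fourfold
\begin{equation}\label{eqtoric}
T=\{N_1(u)=aN_2(v)\}\subset\PP(E_1\oplus E_2)=\PP^5_K .
\end{equation}

\begin{prop}\label{propnine} (a) If $T$ has index $1$, it has a $K$-point.

(b) Let $X$ be a hyperplane section of $T$ with isolated singularities. If $X$ has index $1$, it has a $K$-point.
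\end{prop}

The universal torsors over a nine-nodal cubic are birational to cones over cubic sevenfolds, as observed in \cite{SB}. We will see that Proposition \ref{propherm} applies to these sevenfolds. The difficulty is to find one of index $1$, because a point of $X$ over an extension need not lift to a torsor defined over $K$. For this we need the class in the Chow group of the point constructed by Alexeev and Schreieder.

\subsection{The class of the Alexeev--Schreieder point}

For a smooth cubic surface $S$, we write $H$ for the hyperplane class and $h_3=H^2\in{\rm CH}_0(S)$.

\begin{lemm}\label{lemclass} Let $S$ be a smooth cubic surface over a field $F$, and let $Z\subset S$ be a reduced subscheme of length $4$ spanning $\PP^3$. There is a point $p\in S(F)$ with $[p]=3h_3-2[Z]$ in ${\rm CH}_0(S)$.
\end{lemm}

\begin{proof} The construction of $p$ is that of \cite[Section 4]{AS}, and the reduction to the generic case follows \cite{colliot}, \cite{voisin}. Fulton's specialization \cite[20.3]{fulton} sends rational points to rational points and preserves $h_3$ and $[Z]$. We may thus replace $S$ by the generic cubic through $Z$, defined over the function field $F'$ of $|\mathcal{I}_Z(3)|$. Its Picard group over $F'$ is generated by $H$, because the universal cubic is a projective bundle over $\PP^3\setminus Z$. In particular it contains no $F'$-line.

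Write $\PP^3=\PP(V)$, and take over $\overline{F}$ a basis $e_1,\dots,e_4$ of $V$ representing $Z$. An element $\omega=(\omega_{ij})$ of $\bigwedge^2V$ with nonzero entries off the diagonal defines at each $e_i$ the tangent direction $\sum_j\omega_{ij}e_j$. This gives a subscheme $\Gamma_\omega$ of length $8$ supported on $Z$, defined over the field of definition of $\omega$. By \cite[Section 4.2]{AS}, $\Gamma_\omega$ is a complete intersection of three quadrics for $\omega$ in a dense open set $U$.

Let $a_{ij}$ be the coefficient of $x_i^2x_j$ in a cubic form $f$ vanishing on $Z$. Then $f$ vanishes on $\Gamma_\omega$ if and only if
\begin{equation}\label{eqtangent}
\textstyle\sum_{j\neq i}a_{ij}\omega_{ij}=0,\qquad i=1,\dots,4.
\end{equation}
The solutions $(f,\omega)$ with $\omega\in U$ form an irreducible variety of dimension $18$. For a general solution, all $a_{ij}$ are nonzero and $a_{12}a_{23}a_{31}\neq a_{21}a_{32}a_{13}$. The equations (\ref{eqtangent}) are then independent as equations in $\omega$, since a relation between them reads $\lambda_ia_{ij}=\lambda_ja_{ji}$. So this variety dominates the $16$-dimensional space of cubic forms through $Z$. For the generic $f$, the $F'$-vector space (\ref{eqtangent}) therefore meets $U$, and we choose an $F'$-point $\omega$ in the intersection.

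We can now write $f=\ell_1Q_1+\ell_2Q_2+\ell_3Q_3$ over $F'$, where the $Q_i$ define $\Gamma_\omega$. The linear forms $\ell_i$ are independent, as $S$ contains no $F'$-line. They define a point $p\in S(F')$. Consider the exact sequence
$$0\to\mathcal{E}\to\mathcal{O}_S(2)^3\xrightarrow{(\ell_i)}\mathcal{I}_p(3)\to0 .$$
Here $\mathcal{E}$ is a vector bundle of rank $2$, with $c_1(\mathcal{E})=3H$ and $c_2(\mathcal{E})=3h_3-[p]$. The zero scheme of its section $(Q_1,Q_2,Q_3)$ is contained in $\Gamma_\omega$ and has length $\deg c_2(\mathcal{E})=8$, so it equals $\Gamma_\omega$. Hence $2[Z]=3h_3-[p]$.
\end{proof}

\subsection{Proof of Proposition \ref{propnine}}

(a) Let $(u,v)\in T(L)$, with $d=[L:K]$ coprime to $3$. Both $E_i\otimes L$ are fields, so $u$ and $v$ are invertible. Taking norms from $L$ to $K$, we find that $a^d$ belongs to the group $N_1(E_1^*)N_2(E_2^*)$. So does $a^3$, hence so does $a$.

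\medskip

(b) Assume that $X$ is anisotropic. By (a), we can rescale $u$ and $v$ so that $a=1$. We also replace $K$ by $K((t))$. The implicit function theorem then gives the following property.

\medskip
\noindent$(*)$ {\it Over any algebraic extension $F$ of $K$, the $F$-points of a smooth geometrically irreducible variety are Zariski-dense as soon as there is one.}
\medskip

Now $T$ is a toric variety, with torus $T^0=\{N_1(u)\neq0\}$. Let $M=E_1E_2$ and consider the homomorphism
$$\nu:R_{M/K}\mathbb{G}_m\to T^0,\qquad z\mapsto(N_{M/E_1}(z):N_{M/E_2}(z)).$$
Over $\Kb$ it reads $u_i=\prod_jz_{ij}$, $v_j=\prod_iz_{ij}$. The invariant divisors of $T_{\Kb}$ are the nine spaces $D_{ij}=\{u_i=v_j=0\}$, and ${\rm div}\,u_i=\sum_jD_{ij}$, ${\rm div}\,v_j=\sum_iD_{ij}$. Thus $\nu$ is the quotient presentation of \cite{cox}. Its kernel $R$ is a torus split by $M$, and $\nu$ extends to an $R$-torsor over the smooth locus of $T$, which contains the smooth locus $X^{\rm sm}$ of $X$.

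For $x\in X^{\rm sm}(F)$, let $\theta(x)\in H^1(F,R)$ be the class of the fiber at $x$. The group $H^1(F,R)$ is killed by $9$. We extend $\theta$ to $0$-cycles by corestriction. On a smooth hyperplane section $S$ of $X_F$, the map $\theta$ factors through ${\rm CH}_0(S)$ by \cite[Proposition 12]{CTS}. The class $\theta(h_3)$ does not depend on $S$, since for two hyperplanes it can be computed on a common line.

Let $\Omega\subset\Kb$ be the fixed field of a Sylow pro-$3$-subgroup of ${\rm Gal}(\Kb/K)$. Its finite subextensions have degree coprime to $3$, and its finite extensions are towers of cubic extensions. By Lemma \ref{lembasic}(c), there is a $0$-cycle $\zeta$ of degree $1$ on $X^{\rm sm}$. Since all closed points of $X_\Omega$ have degree a power of $3$, there is a point $x_0\in X^{\rm sm}(\Omega)$.

\begin{claim}\label{claimdescent} There is a point $x\in X^{\rm sm}(\Omega)$ with $\theta(x)=\theta(\zeta)$ in $H^1(\Omega,R)$.
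\end{claim}

\begin{proof} For $F$ finite over $\Omega$ and a $0$-cycle $z$ on $X^{\rm sm}_F$, put $\theta_0(z)=\theta(z)-(\deg z)\theta(x_0)$. Let
$$G(F)=\theta_0(X^{\rm sm}(F))\subset H^1(F,R),\qquad\eta=\theta_0(h_3).$$
The points having a given class in $G(F)$ are the images of the $F$-points of a twist of the torsor. By $(*)$, they are Zariski-dense in $X_F$.

We first show that $G(F)$ is a subgroup containing $\eta$. It contains $0$. Given $\alpha,\beta\in G(F)$, represent them by two general points. The line joining these lies in a hyperplane cutting out a smooth surface, and its third point shows that $\eta-\alpha-\beta\in G(F)$. In particular $\eta$ and $\eta-\alpha$ lie in $G(F)$, hence so does $\eta-(\eta-\alpha)-\beta=\alpha-\beta$.

Next let $F'/F$ be a cubic extension and let $\alpha\in G(F')$. Choose an $F'$-point of class $\alpha$ and an $F$-point of class $0$. Applying $(*)$ to the Weil restriction of the twisted torsor, we can assume that the three conjugates of the first point, together with the second, are four general points of $X$. They span a hyperplane, defined over $F$, which cuts out a smooth surface. Lemma \ref{lemclass} gives
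$$3\eta-2\,{\rm cores}_{F'/F}(\alpha)\in G(F).$$
As $G(F)$ is a group killed by $9$, it contains ${\rm cores}_{F'/F}(\alpha)$.

By induction on a tower, ${\rm cores}_{F/\Omega}\,G(F)\subset G(\Omega)$ for every finite extension $F/\Omega$. Thus $\theta_0(\zeta_\Omega)\in G(\Omega)$, which proves the claim.
\end{proof}

By Hilbert's Theorem 90, the torsor induces an isomorphism $T^0(F)/\nu((M\otimes F)^*)\cong H^1(F,R)$ for every field $F\supset K$. Choose $(\lambda:\mu)\in T^0(K)$ of class $\theta(\zeta)$. Let $\varphi(u,v)=0$ be the equation of $X$ in $T$, and define a cubic form on the $K$-vector space $M$ by
$$\Phi(z)=\varphi\big(\lambda N_{M/E_1}(z),\,\mu N_{M/E_2}(z)\big).$$
The point $x$ of Claim \ref{claimdescent} lies in $T^0$, because the $E_i\otimes\Omega$ are fields. It has the same class as $(\lambda:\mu)$, so $\Phi$ has a nontrivial zero over $\Omega$, hence over a finite extension of degree coprime to $3$.

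Let $E_3$ be a third cubic subfield of $M$. For $c\in E_3$ we have $N_{M/E_1}(c)=N_{M/E_2}(c)=N_{E_3/K}(c)$. Thus $\Phi$ is Hermitian of rank $3$ with respect to $E_3$. By Proposition \ref{propherm} it has a zero $z\in M^*$. Then $(\lambda N_{M/E_1}(z):\mu N_{M/E_2}(z))$ is a $K$-point of $X$, a contradiction. \qed

\section{Anisotropic cubics and the proof of Theorem \ref{theomain}}\label{secproof}

We first describe the singular loci that can occur. The sections of an anisotropic cubic by linear subspaces defined over $K$ are again anisotropic cubics.

\begin{lemm}\label{lemsurface} The singular locus of an anisotropic cubic surface is empty or consists of one closed point of degree $3$.
\end{lemm}

\begin{proof} The surface is geometrically integral and is not a cone. If it were not normal, it would be singular along a unique line, defined over $K$. A normal cubic surface has at most four singular points, and all closed points have degree divisible by $3$ by Theorem \ref{theoAS}.
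\end{proof}

\begin{lemm}\label{lemdegreethree} Let $X$ be an anisotropic cubic of dimension $n$. Let $\Sigma\subset\Sing X$ be a $K$-irreducible subvariety of degree $3$ and dimension $e\geq\max(1,n-3)$. Then $n=4$, $e=1$, and $f$ is Hermitian of rank $2$.
\end{lemm}

\begin{proof} Let $\Pi$ be the span of $\Sigma$. A cubic cannot be singular along a hypersurface of degree $3$, so $\dim\Pi\geq e+2$. Suppose that equality holds. The general plane section of $X\cap\Pi$ has three singular points, hence is a union of lines. By Bertini's theorem, $X\cap\Pi$ is geometrically a union of hyperplanes, contradicting Lemma \ref{lembasic}(b). Thus $\dim\Pi\geq e+3$.

A geometrically irreducible variety of degree $3$ spans at most a $\PP^{e+2}$. So $\Sigma$ is a union of three conjugate linear spaces $\Lambda_i$. Their pairwise spans $\Lambda_{ij}$ are conjugate, and have dimension $\geq e+2\geq n-1$, since otherwise $\dim\Pi\leq e+2$. They lie in $X$, as does any line joining two singular points. Hence they have codimension $2$ in $\PP^{n+1}$, and $e=n-3$.

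The intersection of the three $\Lambda_{ij}$ is defined over $K$, so it is empty. This forces $n=4$, and the lines $\Lambda_i=\PP(V_i)$ span $\PP^5$. The decomposition $\Kb^6=V_1\oplus V_2\oplus V_3$ makes $K^6$ a vector space of dimension $2$ over a cubic extension of $K$. Being singular along $\Lambda_i$, the form $f$ has degree $\leq1$ on each $V_i$. It is thus trilinear, that is, Hermitian.
\end{proof}

Given a double point $p$ of $X_{\Kb}$, we choose coordinates with $p=(1:0:\dots:0)$ and write
\begin{equation}\label{eqprojection}
f=x_0\,q(x_1,\dots,x_{n+1})+c(x_1,\dots,x_{n+1}),\qquad C_p=\{q=c=0\}\subset\PP^n .
\end{equation}

\begin{lemm}\label{lemnodes} Let $Y$ be an anisotropic singular cubic threefold with isolated singularities, having no singular closed point of degree $3$. Then $\Sing Y$ is a single closed point, whose geometric points $p$ are nodes. Moreover, one of the following holds.

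(i) Its degree is $6$, and $C_p$ has two components, of bidegrees $(2,1)$ and $(1,2)$ on the quadric $q=0$.

(ii) Its degree is $9$, and $C_p$ consists of a conic and two lines from each ruling.
\end{lemm}

\begin{proof} Let $\mu_p$ be the Milnor number at $p$, and $\mu'_p$ that of a general hyperplane section through $p$. The formula for the degree of the dual variety \cite{laumon} gives $\sum_p(\mu_p+\mu'_p)\leq24$. Each term is $\geq2$, and is $\geq3$ unless $p$ is a node. So there are at most $12$ singular points. By Lemma \ref{lemsing}, each Galois orbit has $6$, $9$ or $12$ elements, and in the last two cases it consists of nodes.

Consider an orbit of six points. It spans $\PP^4$ by Lemma \ref{lemsurface}. The unique linear relation between the points involves all of them, by transitivity. They are thus in linearly general position, and we identify them with the basis vectors $e_i$ of $\Kb^6/\langle(1,\dots,1)\rangle$. Then $f$ becomes a cubic form in $t_1,\dots,t_6$, of degree $\leq1$ in each variable and invariant under simultaneous translation. Viewed as a multilinear form $\hat f$ on $(\PP^1)^6$, it is a highest weight vector of weight $0$, hence is ${\rm SL}_2$-invariant.

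Near $t_6=\infty$ we have $\hat f=q+t_6^{-1}c$, where $q$ is the tangent cone at $e_6$. If $e_6$ is not a node, $q$ is singular at a vector $y\in\Kb^5$ whose coordinates are not all equal. At $(y,\infty)$, the form $\hat f$ vanishes together with its derivatives along the first five factors and along the ${\rm SL}_2$-orbit, which is transverse to $t_6=\infty$. So $\hat f$ is singular along this orbit. The orbit has dimension $3$ and gives a curve in $\Sing Y$, a contradiction. All singular points are therefore nodes.

If there are $s$ nodes, then $C_p$ is a nodal curve of bidegree $(3,3)$ on a smooth quadric, whose $s-1$ nodes are the projections of the other nodes of $Y$ (see \cite{FW}). If $C_p$ has $r\leq6$ components, of geometric genera $g_i$, then $s=4+r-\sum g_i\leq10$. So there is a single orbit, and $s=6$ or $9$.

If $s=9$, then $r\geq5$. Six lines would give $s=10$, so $r=5$ and we are in case (ii). If $s=6$, then $r\geq2$. A line in $C_p$ would contain three nodes of $C_p$, giving four coplanar nodes of $Y$. A conic would contain four, giving five nodes of $Y$ in a hyperplane. Both contradict general position, so we are in case (i).
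\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}] Assume that $X$ is anisotropic and has index $1$. Suppose first that $\dim\Sing X\geq n-2$. Lemma \ref{lemsurface}, applied to a general surface section, shows that $\Sing X$ has a $K$-irreducible component of dimension $n-2$ and degree $3$. This contradicts Lemma \ref{lemdegreethree}. Hence $\dim\Sing X=n-3$, and $X$ is normal.

Let $Y$ be the section of $X$ by the generic $\PP^4$, over the function field of the Grassmannian (so $Y=X$ if $n=3$). It is anisotropic by Lemma \ref{lembasic}(a). Its singular closed points correspond, with the same degrees, to the $K$-irreducible components of $\Sing X$ of dimension $n-3$. If one of them has degree $3$, we contradict Proposition \ref{propthree} when $n=3$, and Lemma \ref{lemdegreethree} and Proposition \ref{propherm} when $n\geq4$.

So Lemma \ref{lemnodes} applies to $Y$, and there is a single such component $\Sigma$, of degree $6$ or $9$. Write $f$ as in (\ref{eqprojection}) at a general point $p\in\Sigma(\Kb)$. By Bertini's theorem, the components of $C_p$ correspond to those of its general curve section, which are described in Lemma \ref{lemnodes}. The quadric $q=0$ has rank $\geq4$ and contains a divisor of odd degree, so it has rank exactly $4$.

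Write $q=x_{11}x_{22}-x_{12}x_{21}$, and let $y_l$ be the other coordinates of $\PP^n$. Substitute $x_{ij}=s_it_j$, and give $s_i$, $t_j$, $y_l$ the bidegrees $(1,0)$, $(0,1)$, $(1,1)$. Polynomials of bidegree $(d,d)$ are the same as forms of degree $d$ modulo $q$, and $c$ factors according to the components of $C_p$.

\medskip

{\it Case (i): $\deg\Sigma=6$.} Here $c$ factors as $(s_1A_1+s_2A_2)(t_1B_1+t_2B_2)$, with $A_i,B_j$ linear forms. After a change of $x_0$, we get
$$f=x_0q+\sum_{i,j}A_iB_jx_{ij}=\det\mathbf{M},\qquad
\mathbf{M}=\begin{pmatrix}x_{11}&x_{12}&-A_2\\ x_{21}&x_{22}&A_1\\ B_2&-B_1&x_0\end{pmatrix}.$$
The cokernel of $\mathbf{M}:\mathcal{O}(-1)^3\to\mathcal{O}^3$ is a reflexive sheaf of rank $1$ on $X_{\Kb}$, with three independent sections. Its complete linear system defines the morphism $\psi:X^{\rm sm}_{\Kb}\to\PP^2$ sending $x$ to the left kernel of $\mathbf{M}(x)$. For each $\xi\in\PP^2$, the linear space $\{\xi\mathbf{M}(x)=0\}\subset X_{\Kb}$ has dimension $\geq n-2$. It is thus not contained in $\Sing X$, and it is the closure of $\psi^{-1}(\xi)$.

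The divisor of $q$ on $X_{\Kb}$ is the sum of the cones $D_1,D_2$ over the two components of $C_p$, and its complement is isomorphic to $\PP^n\setminus\{q=0\}$. Hence ${\rm Cl}(X_{\Kb})$ is generated by $D_1$ and the hyperplane class $H$. No nonzero multiple of $D_1$ is Cartier at $p$, because $D_1$ has bidegree $(2,1)$ on the tangent cone. So ${\rm Cl}(X_{\Kb})\cong\mathbb{Z}^2$. The Galois group acts on it through a finite group fixing $H$, which has order at most $2$.

After a quadratic extension, the linear system is therefore Galois-invariant, and $\psi$ descends to a $K$-morphism from $X^{\rm sm}$ to a Severi--Brauer surface. By Lemma \ref{lembasic}(c) this surface has a point of degree coprime to $3$, so it is $\PP^2_K$. The closure of the fiber over a $K$-point is a linear space defined over $K$ and contained in $X$, a contradiction.

\medskip

{\it Case (ii): $\deg\Sigma=9$.} In suitable coordinates $c$ factors as $s_1s_2t_1t_2A$, with $A$ a linear form. After a change of $x_0$, we get
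$$f=x_{11}x_{22}(x_0+A)-x_{12}x_{21}x_0=:\ell_1\ell_2\ell_3-m_1m_2m_3 .$$
As $X$ is not a cone, these six linear forms have no common zero, so $n\leq4$.

We claim that the six hyperplanes $\ell_i=0$, $m_j=0$, with their partition into two triples, depend only on $X$. If $n=4$, the forms are coordinates, and $\Sing X$ consists of the nine lines joining the coordinate points of one triple to those of the other. This proves the claim in that case.

If $n=3$, there is one linear relation between the forms. It involves all six of them, since otherwise $X$ would contain a point where five of them vanish, and such a point is not a node. Each of the nine nodes lies on four of the planes $\ell_i=m_j=0$. Any plane in $X$ contains a node, and by Lemma \ref{lemnodes}(ii) there are only four planes through each node. So there are no other planes. The six hyperplanes are those spanned by two planes meeting along a line, and two of them are in different triples exactly when their intersection lies in $X$. The claim follows.

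The Galois group thus acts on the six hyperplanes through a subgroup of $(\mathfrak{S}_3\times\mathfrak{S}_3)\rtimes\mathbb{Z}/2$. This subgroup is transitive on the nine geometric components of $\Sigma$, so it contains the normal Sylow subgroup $(\mathbb{Z}/3)^2$. After a tower of quadratic extensions it is equal to $(\mathbb{Z}/3)^2$.

Up to scalars, the $\ell_i$ are then the conjugates of a linear form $u$ over a cyclic cubic extension $E_1$, and the $m_j$ are the conjugates of a form $v$ over a different one $E_2$. Consequently $f$ is proportional to $N_1(u)-aN_2(v)$ with $a\in K^*$. The map $(u,v)$ identifies $X$ with the fourfold $T$ of (\ref{eqtoric}), or with a hyperplane section of $T$ having isolated singularities. Proposition \ref{propnine} gives a $K$-point, and this last contradiction proves Theorem \ref{theomain}.
\end{proof}

\end{document}
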